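# A Few Opinions Are All You Need

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a decision maker who knows how each agent's signal depends on a hidden state, but not how the signals are correlated. With two actions and many symmetric agents, following one random agent is known to be optimal under the minimax, regret and approximation ratio paradigms. We determine what replaces this rule for arbitrary actions and asymmetric agents.

With $d$ states, every aggregation rule can be replaced, at a cost of $\varepsilon$ in its worst-case guarantee, by a rule that adaptively consults $O\big(\frac d\varepsilon\log^2\frac1\varepsilon\big)$ agents. The bound does not depend on the number of agents, signals or actions. It is tight up to the logarithmic factor for $\varepsilon\ge1/d$, and a non-adaptive rule may need $2^{\Omega(d)}$ agents. We further prove that for many noisy agents the three paradigms agree in every decision problem, up to an error of optimal order, and that for generic agents they agree exactly. Hence one rule that consults few agents is nearly optimal under all three.

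## 1 Introduction

A physician can order thousands of tests, and an investor can read thousands of analysts. Each source usually has a track record, so its reliability is known. How the errors of different sources are related is usually not known. A cautious decision maker therefore wants a way of combining the sources that works under every correlation.

Two recent papers show that in simple decisions one opinion is enough. With two states and two actions, de Oliveira, Ishii and Lin [7] prove that following the best single source is optimal under the *minimax* paradigm. With two actions and many symmetric agents, Arieli, Babichenko, Talgam-Cohen and Zabarnyi [2] prove that following a uniformly random agent, the *random dictator* rule, is also optimal under the *regret* and *approximation ratio* paradigms. They leave open the case of more than two actions, the case of asymmetric agents, and the reason why the three paradigms agree.

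In richer problems one opinion is not enough, since different agents may be best at different aspects of the decision. This raises two questions. How many opinions does a robust decision maker need? Does the answer depend on the robustness paradigm? We show that the number is nearly linear in the number of states, and that with many noisy agents the same rule serves all three paradigms.

### 1.1 Our Information Aggregation Setting

**A leading example.** A *decision maker* (DM) writes a treatment guideline. A patient has one of $d$ conditions, and the value of each treatment plan depends on the condition. There is a large catalogue of tests, which play the role of agents. Every test has been validated separately, so the distribution of its outcome under each condition is known. The tests differ in accuracy and in what they detect, and no study reports their joint distribution.

An *aggregation rule* maps the outcomes of the tests to a treatment. The minimax paradigm evaluates a rule under the least favorable joint distribution. The other two paradigms compare it with a *Bayesian DM* who knows the joint distribution, by the difference or by the ratio of their utilities.

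A guideline that requires the whole catalogue is useless. We therefore also count how many tests a rule orders for any one patient. The choice of the next test may be random and may depend on earlier outcomes. By this count, the random dictator orders one test.

### 1.2 Outline of the Main Results

Our main result (Theorem 4.1) says that $O\big(\frac d\varepsilon\log^2\frac1\varepsilon\big)$ consultations suffice to match, up to $\varepsilon$, the worst-case guarantee of any rule in every state. It makes no assumption on the agents. The rule keeps one score per state, updates the scores after each answer, and stops at a random time.

Two lower bounds complement this result. For $1/d\le\varepsilon\le1/16$, some environments require $\Omega(d/\varepsilon)$ consultations (Theorem 4.4). A DM who selects her advisers in advance, even at random, may need more than $2^{d/4}$ of them (Theorem 4.5).

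We then turn to regret. Let $N$ be the total noise in the agents' signals; for binary signals, it is the sum over the agents of the smallest probability of a signal in any state. In every decision problem, the optimal regret is within a factor $1-O(\log d/N)$ of the minimax loss, and the approximation ratio is determined in the same way (Theorem 5.1). The reason is that the adversary can encrypt the state in the noise. The Bayesian DM holds the key and learns the state, while our DM learns nothing more than before.

For a large generic population the three paradigms agree exactly (Corollary 5.5). Symmetric agents are not generic. With three actions, the random dictator can fail to minimize regret however many agents there are, and the error of order $1/N$ is then unavoidable (Example 5.6).

### 1.3 Related Work

The closest papers are [2] and [7]. From [2] we take the idea that the adversary should use disjoint sets of signal profiles in different states. Their argument is one-dimensional and relies on symmetry and on two actions. In that setting their result is exact, and ours does not replace it.

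The model of [7] is the same as ours, under the minimax paradigm. They characterize optimal rules by decomposing the decision problem among the sources. They also bound the number of sources on which an optimal rule depends by the number of non-degenerate *extremal beliefs* of the problem. This bound grows with the number of actions; for two states it is that number minus one. Theorem 4.5 shows that any bound on the number of sources on which a rule depends must be exponential in $d$, even for approximate optimality. Theorem 4.1 avoids this obstacle by counting the sources that are actually read.

Levy and Razin [16] study bounded ambiguity about correlation. Another line of work assumes that the marginals are unknown and restricts the information structure [1, 10, 18]. Within that line, Frongillo et al. [8] trade off accuracy against the number and complexity of the questions asked. Guo, Li and Mu [9] study minimax aggregation of calibrated forecasts.

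Our proofs use several known ideas. Observing signals until no remaining signal moves a potential is the idea of the pinning lemma [17, 19]. Charging loss to information gain is due to Russo and Van Roy [20], and our conversion of such a Bayesian bound into a worst-case rule follows [14, 15]. Our potential is modeled on the entropic barrier of Bubeck and Eldan [6]. Related log-concave measures are used to sparsify sums of norms in [11]. The new step is to use these measures as a single experiment that is more informative, in the sense of Blackwell [3], than every agent. The encryption in Section 5 combines the one-time pad [21] with the parity polytope [12].

**Paper organization.** Section 2 presents the model. Section 3 recalls the dual form of a minimax guarantee. Section 4 contains the main result and the lower bounds. Section 5 treats regret and approximation ratio. Section 6 discusses extensions, and Section 7 concludes. The longer proofs are in the appendices.

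## 2 Preliminaries

### 2.1 Setting

There is a set $\Omega$ of $d\ge2$ *states*, with a full-support prior $\mu$, and a finite set $A$ of *actions*. The utility function is $u:\Omega\times A\to[0,1]$. The *loss* of an action is
$$\ell(\omega,a):=\max_{b}u(\omega,b)-u(\omega,a)\in[0,1],$$
extended linearly to mixed actions. Let $F:=\mathbb E[\max_b u(\omega,b)]$ be the full-information utility, and assume $F>0$.

Agent $i\in[n]$ has a signal in a finite set $S_i$, with a known *marginal* $P_i(\cdot\mid\omega)$. Write $S:=S_1\times\dots\times S_n$. An *information structure* is a distribution $\pi\in\Delta(\Omega\times S)$ with $\pi(\omega,s_i)=\mu(\omega)P_i(s_i\mid\omega)$ for every $i$. We call $(\Omega,\mu,A,u,(P_i)_i)$ an *environment*.

### 2.2 Information Aggregation

An *aggregation rule* is a map $f:S\to\Delta(A)$. It is a *$k$-query rule* if it can be implemented by a randomized procedure that reads the signals of at most $k$ agents, one after another. It is a *non-adaptive* $k$-query rule if these agents are selected, possibly at random, before any signal is read.

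The loss of $f$ under $\pi$ is $L(f,\pi):=\mathbb E_\pi[\ell(\omega,f(s))]$. The loss of the Bayesian DM is $B(\pi):=\min_fL(f,\pi)$.

### 2.3 Regret and Minimax

The *guarantee* of $f$ in state $\omega$ is $L_\omega(f):=\max_\pi\mathbb E_\pi[\ell(\omega,f(s))\mid\omega]$. The adversary chooses the correlation separately in each state, so
$$L(f):=\max_\pi L(f,\pi)=\sum_\omega\mu(\omega)L_\omega(f).$$
By the minimax theorem, $L^*:=\min_fL(f)=\max_\pi B(\pi)$. The other two criteria are
$$\mathrm{Reg}(f):=\max_\pi\,[L(f,\pi)-B(\pi)],\qquad \mathrm{Appr}(f):=\min_\pi\frac{F-L(f,\pi)}{F-B(\pi)}.$$
The denominator is positive, since some constant action yields utility at least $F/d$. Let $\mathrm{Reg}^*:=\min_f\mathrm{Reg}(f)$ and $\mathrm{Appr}^*:=\max_f\mathrm{Appr}(f)$. Since $B(\pi)\ge0$, every rule satisfies
$$\mathrm{Reg}(f)\le L(f),\qquad \mathrm{Appr}(f)\ge1-L(f)/F.\tag{1}$$

## 3 Minimax-Optimal Aggregation Revisited

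If all the marginals are equal, the adversary can give all agents the same signal. Best-responding to one random agent is then minimax-optimal in any decision problem. For general marginals we use the following standard duality, which is closely related to the decomposition in [7].

**Lemma 3.1.** *For every rule $f$ there are functions $\phi_i:\Omega\times S_i\to\mathbb R$ such that, for all $\omega$ and $s$,*
$$\sum_i\phi_i(\omega,s_i)\ge\ell(\omega,f(s)),\qquad \sum_i\sum_{\sigma\in S_i}P_i(\sigma\mid\omega)\,\phi_i(\omega,\sigma)=L_\omega(f).$$

*Proof.* The number $L_\omega(f)$ is the value of a feasible and bounded linear program over the distributions on $S$ with marginals $P_i(\cdot\mid\omega)$. Take $(\phi_i(\omega,\cdot))_i$ to be an optimal dual solution. ∎

We call $(\phi_i)_i$ a *certificate* of $f$. For $x\in\mathbb R^\Omega$, define
$$H(x):=\min_{a\in A}\sum_\omega x_\omega\ell(\omega,a),\qquad h_i(x):=\min_{\sigma\in S_i}\sum_\omega x_\omega\phi_i(\omega,\sigma).$$
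For a belief $q$, the value $H(q)$ is the loss from acting optimally on $q$. All these functions are concave and positively homogeneous, and hence superadditive. The function $H$ is also nondecreasing and $1$-Lipschitz in $\|\cdot\|_1$, and $0\le H(x)\le\|x\|_1$ for $x\ge0$. Applying the inequality in Lemma 3.1 to the profile of minimizing signals gives
$$\sum_ih_i(x)\ge H(x)\qquad\text{for all }x\ge0.\tag{2}$$

## 4 Main Result

**Theorem 4.1 (Main).** *There is an absolute constant $C$ with the following property. In every environment with $d$ states, for every rule $f$ and every $\varepsilon\in(0,1]$, there is a $k$-query rule $\hat f$ with*
$$k\le C\,\frac d\varepsilon\log^2\frac2\varepsilon\qquad\text{and}\qquad L_\omega(\hat f)\le L_\omega(f)+\varepsilon\quad\text{for every }\omega\in\Omega.$$
*In particular, some rule with this many queries satisfies $L(\hat f)\le L^*+\varepsilon$.*

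Fix a certificate $(\phi_i)_i$ of $f$. The proof rests on a potential function on beliefs with the following property: either acting immediately is almost as good as the certificate, or some single agent raises the potential substantially.

**Lemma 4.2.** *There is a convex function $\Phi$, defined on an open neighborhood of $\Delta(\Omega)$, whose values on $\Delta(\Omega)$ lie in an interval of length $O\big(\frac d\varepsilon\log^2\frac2\varepsilon\big)$, and for which the following holds. Let $\rho$ be any distribution on $\Omega\times S$. Let $q$ be its marginal on $\Omega$, let $X_i$ be the posterior given $s_i$, and let $\Gamma:=\max_i\mathbb E[\Phi(X_i)]-\Phi(q)$. Then*
$$H(q)\le\mathbb E_\rho\Big[\sum_i\phi_i(\omega,s_i)\Big]+\frac\varepsilon2(1+\Gamma).$$

The intuition is as follows. If no agent moves $\Phi$ by much, we construct one experiment that is more informative than every agent but is worth only about $\varepsilon$ to the DM. The adversary could derive all the signals from this experiment, so no rule can guarantee much more than acting immediately.

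The difficulty is that the DM's loss can respond linearly to a small change in belief, whereas a smooth potential responds quadratically. We therefore build $\Phi$ from the decision problem itself. Rare large changes in belief are handled by repeating the construction at logarithmically many scales. The full proof appears in Appendix A.

We now turn the lemma into a rule. Define the set of *score vectors*
$$\mathcal V:=\{v\in[-M,M]^\Omega:\ \langle q,v\rangle\le\Phi(q)\text{ for all }q\in\Delta(\Omega)\}.$$
This set is compact and convex. The subgradients of $\Phi$ are bounded on $\Delta(\Omega)$. Hence, for $M$ large enough, every belief $q$ has a vector $v\in\mathcal V$ that *touches* $\Phi$ at $q$, meaning that $\langle q,v\rangle=\Phi(q)$. We also take $M$ large enough that $\mathcal V$ contains the constant vector $v^0$ whose entries equal $\min_{\Delta(\Omega)}\Phi$.

**Lemma 4.3.** *For every $v\in\mathcal V$ there are $\alpha\in\Delta(A)$, $p\in\Delta([n])$ and vectors $v^{i,\sigma}\in\mathcal V$, for $i\in[n]$ and $\sigma\in S_i$, such that for all $\omega$ and $s$,*
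$$\ell(\omega,\alpha)\le\sum_i\phi_i(\omega,s_i)+\frac\varepsilon2\Big(1+\sum_ip_i\,v^{i,s_i}_\omega-v_\omega\Big).\tag{3}$$

*Proof.* As $\alpha$, $p$ and the vectors $v^{i,\sigma}$ vary, the functions
$$(\omega,s)\mapsto\ell(\omega,\alpha)-\frac\varepsilon2\sum_ip_iv_\omega^{i,s_i}$$
form a compact set. This set is convex because $\mathcal V$ is convex. By the minimax theorem, it suffices to satisfy (3) in expectation under each fixed $\rho\in\Delta(\Omega\times S)$, with a choice that may depend on $\rho$.

Use the notation of Lemma 4.2. Let $\alpha$ be optimal for $q$, and let $p$ put all its weight on an agent $i$ attaining $\Gamma$. Let $v^{i,\sigma}$ touch $\Phi$ at the posterior given $s_i=\sigma$. Then $\mathbb E_\rho[\ell(\omega,\alpha)]=H(q)$ and $\mathbb E_\rho[v^{i,s_i}_\omega]=\mathbb E[\Phi(X_i)]$. Moreover, $\mathbb E_\rho[v_\omega]=\langle q,v\rangle\le\Phi(q)$. The required inequality now follows from Lemma 4.2. ∎

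*Proof of Theorem 4.1.* Let $k$ be the smallest positive integer that is at least $\max_{\Delta(\Omega)}\Phi-\min_{\Delta(\Omega)}\Phi$. The rule $\hat f$ works as follows.

1. Draw $T$ uniformly from $\{0,\dots,k-1\}$, and start with the score vector $v^0$.
2. For $t=0,\dots,T-1$, apply Lemma 4.3 to $v^t$. Draw an agent $i\sim p$, read $s_i$, and let $v^{t+1}$ be the vector $v^{i,s_i}$.
3. Apply Lemma 4.3 to $v^T$ and play $\alpha$.

Fix $\omega$ and $s$. For the analysis, continue the updates until time $k$, and let $\alpha^t$ be the mixed action associated with $v^t$. By (3),
$$\mathbb E[\ell(\omega,\alpha^t)]\le\sum_i\phi_i(\omega,s_i)+\frac\varepsilon2\big(1+\mathbb E[v^{t+1}_\omega]-\mathbb E[v^t_\omega]\big).$$
Averaging over $t<k$, the score terms telescope. Every $v\in\mathcal V$ has $v_\omega\le\max_{\Delta(\Omega)}\Phi$, so $v^k_\omega-v^0_\omega\le k$. Therefore
$$\ell(\omega,\hat f(s))\le\sum_i\phi_i(\omega,s_i)+\varepsilon.$$
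Taking expectations conditional on $\omega$, under any information structure, gives $L_\omega(\hat f)\le L_\omega(f)+\varepsilon$. ∎

**Tightness of Theorem 4.1.** The factor $d/\varepsilon$ cannot be improved, and adaptivity cannot be dropped. Both of the following results are proved in Appendix B.

**Theorem 4.4.** *Let $1/d\le\varepsilon\le1/16$. There is an environment with $d$ states and binary signals in which every $k$-query rule with $L(f)\le L^*+\varepsilon$ has $k>d/(64\varepsilon)$.*

**Theorem 4.5.** *Let $d$ be a multiple of $4$. There is an environment with $d$ states in which $L^*=0$, but every non-adaptive $2^{d/4}$-query rule has $L(f)\ge1/4$.*

## 5 General Regret Analysis

We now show that the inequalities in (1) are nearly tight at the optimum when there are many noisy agents. Define the *noise* of agent $i$ by
$$\eta_i:=\max_{S_i=S_i^0\sqcup S_i^1}\ \min_{b\in\{0,1\}}\ \sum_{\sigma\in S_i^b}\min_\omega P_i(\sigma\mid\omega).$$
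For a binary signal this is $\min_{\omega,\sigma}P_i(\sigma\mid\omega)$. Let $N:=\sum_i\eta_i$ and $r:=\lceil\log_2d\rceil$.

**Theorem 5.1.** *Suppose that $N>3r/2$, and let $\beta:=3r/(2N)$. Then*
$$(1-\beta)L^*\le\mathrm{Reg}^*\le L^*,\qquad 1-\frac{L^*}F\le\mathrm{Appr}^*\le1-\frac{(1-\beta)L^*}F.$$

Applying Theorem 4.1 with $\varepsilon/2$ and using (1), we obtain the general counterpart of the random dictator theorem.

**Corollary 5.2.** *If $\varepsilon\in(0,1]$ and $N\ge3r/\varepsilon$, there is a single rule $\hat f$ that consults $O\big(\frac d\varepsilon\log^2\frac2\varepsilon\big)$ agents and satisfies*
$$L(\hat f)\le L^*+\varepsilon,\qquad\mathrm{Reg}(\hat f)\le\mathrm{Reg}^*+\varepsilon,\qquad\mathrm{Appr}(\hat f)\ge\mathrm{Appr}^*-\varepsilon/F.$$

The key step is the following lemma, proved in Appendix C. For a random variable $z$ distributed jointly with $\omega$, let $B(z)$ be the loss of a Bayesian DM who observes only $z$.

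**Lemma 5.3.** *Let $z$ take finitely many values, and let $G_i(\cdot\mid z)\in\Delta(S_i)$ satisfy $\mathbb E[G_i(\cdot\mid z)\mid\omega]=P_i(\cdot\mid\omega)$. Suppose that $S_i$ has a fixed partition into two parts, each of $G_i(\cdot\mid z)$-probability at least $\theta_i\ge0$ for every $z$, and that $\sum_i\theta_i\ge3r/2$. Then for every rule $f$ there is an information structure $\pi$ with*
$$B(\pi)=0\qquad\text{and}\qquad L(f,\pi)\ge B(z).$$
*Consequently, $\mathrm{Reg}^*\ge B(z)$ and $\mathrm{Appr}^*\le1-B(z)/F$.*

*Proof of Theorem 5.1.* Choose partitions attaining the $\eta_i$. Let $M_i$ be a measure on $S_i$ that has mass $\eta_i$ on each part and satisfies $M_i\le P_i(\cdot\mid\omega)$ for all $\omega$. Define
$$P_i'(\cdot\mid\omega):=\frac{P_i(\cdot\mid\omega)-\beta M_i}{1-2\beta\eta_i}.$$
This is a probability distribution, and $P_i'\ge(1-\beta)P_i$. Thus $P_i'=(1-\beta)P_i+\beta R_i$ for some distributions $R_i(\cdot\mid\omega)$.

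Let $\pi^*$ satisfy $B(\pi^*)=L^*$. Toss a coin independently of $\omega$. With probability $1-\beta$, draw $(z_1,\dots,z_n)$ from $\pi^*(\cdot\mid\omega)$, and otherwise draw it from $\prod_iR_i(\cdot\mid\omega)$. Let $z$ consist of the coin and this profile. Then $B(z)\ge(1-\beta)L^*$, and $z_i$ has marginal $P_i'$.

Let $G_i(\cdot\mid z)$ be $\beta M_i$ plus a point mass of weight $1-2\beta\eta_i$ at $z_i$. The hypotheses of Lemma 5.3 hold with $\theta_i=\beta\eta_i$. The lemma and (1) give the theorem. ∎

**Exact agreement.** Divide the agents into *leaders* and *followers*. A follower $j$ has *slack* $\theta_j$ if her marginal can be produced as follows: pick a leader from a fixed lottery, and pass that leader's signal through a state-independent random map. For every leader and every input, the output must fall in each part of a fixed two-part partition of $S_j$ with probability at least $\theta_j$.

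**Theorem 5.4.** *If the slacks of the followers sum to at least $3r/2$, then every minimax-optimal rule also minimizes regret and maximizes the approximation ratio.*

*Proof.* Let $z$ be the profile of the leaders' signals under $\pi^*$, so that $B(z)\ge B(\pi^*)=L^*$. For a leader $i$, let $G_i(\cdot\mid z)$ be the point mass at $z_i$, with $\theta_i=0$. For a follower, let it be given by her lottery and random map. Lemma 5.3 yields $\mathrm{Reg}^*\ge L^*$ and $\mathrm{Appr}^*\le1-L^*/F$. By (1), every minimax-optimal rule attains both bounds. ∎

**Corollary 5.5.** *Fix $\Omega$ and a signal set $S_0$ with $|S_0|\ge2$. Draw the marginals $P_1,P_2,\dots$ independently from any distribution with a density on $\Delta(S_0)^\Omega$. With probability one, for all large $n$, the conclusion of Theorem 5.4 holds for the first $n$ agents, simultaneously for all $\mu$, $A$ and $u$.*

The proof is in Appendix C.

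**The dependence on $d$.** Total noise of order $\log d$ is necessary in Theorem 5.1. Suppose that the DM must guess a uniformly distributed state, and that the agents' signals are $n$ fair coins. Then $L^*=1-1/d$ and $N=n/2$. The Bayesian DM guesses correctly with probability at most $2^n/d$. Hence $\mathrm{Reg}^*\le d^{-1/2}$ whenever $N\le\frac14\log_2d$.

### 5.1 Example: The Three-Action Case

The next example shows that the rate $1/N$ is optimal, and that the exact result of [2] does not survive the addition of a third action.

**Example 5.6.** There are two equally likely states, $0$ and $1$. The DM may guess the state, with loss $0$ if right and $1$ if wrong, or abstain, with loss $1/3$. Each of $n\ge4$ agents has a binary signal that equals the state with probability $3/4$, so $N=n/4$. The random dictator has regret $L^*=1/4$, but
$$\mathrm{Reg}^*\le\frac14-\frac1{48n}.$$

The improving rule abstains with a probability proportional to the size of the minority. The calculation is in Appendix D.

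## 6 Extensions

### 6.1 Infinite Action Sets and Unknown Priors

Theorem 4.1 extends to an arbitrary set of actions with utilities in $[0,1]$. One replaces it by a finite subset whose utility vectors form an $\varepsilon$-net, at an additional cost of $\varepsilon$. This covers, for instance, probability forecasts under a bounded scoring rule. Also, the passage from $f$ to $\hat f$ does not use $\mu$, so it preserves the guarantee of $f$ under all priors at once.

### 6.2 Query Lower Bounds for Regret

Theorems 4.4 and 4.5 also hold with $\mathrm{Reg}$ in place of $L$, in environments with arbitrarily large $N$. Add at least $2r$ agents whose signals are fair coins, and fix an injection $\iota:\Omega\to\{0,1\}^r$. For $\kappa\in\{0,1\}^r$, extend the information structure used in Appendix B so that the parities of $r$ disjoint pairs of coins equal $\iota(\omega)\oplus\kappa$, the coins being otherwise uniform.

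Each of these structures has $B=0$. On average over $\kappa$, the coins are independent of the state and of the original signals, so reading them does not help. Thus the lower bound on the loss of a rule becomes a lower bound on its regret. On the other hand, $\mathrm{Reg}^*$ is at most the original $L^*$.

### 6.3 Agents Without Noise

Some noise assumption is necessary in Corollary 5.2. Suppose that the DM must guess one of two equally likely states. Each agent raises an alarm with probability $1/(2n)$ in state $1$, and never in state $0$. Guessing $1$ exactly when there is an alarm has regret $0$, although $L^*$ is close to $1/2$. If the alarms are mutually exclusive, the Bayesian loss is $1/4$, while a $k$-query rule has loss at least $\frac12-\frac k{4n}$. Small regret therefore requires reading almost every signal.

## 7 Conclusions and Future Work

The optimality of the random dictator reflects two general facts. Under unknown correlation, a number of opinions nearly linear in the number of states achieves almost everything that can be guaranteed. With many noisy agents, the Bayesian benchmark can be made omniscient at little cost to the adversary, so the three paradigms agree.

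Several questions remain. Our upper and lower bounds differ by a factor of $\log^2(1/\varepsilon)$, and we do not know the right dependence on $\varepsilon$ when it is much smaller than $1/d$. We make no claim about running time: each step of our rule is a convex feasibility problem, but it takes a certificate as input and involves the potential $\Phi$. Finally, it would be interesting to know how many opinions are needed when the DM also knows the pairwise correlations.

## Appendix A: Proof of Lemma 4.2

We use the following standard consequence of Borell's lemma ([4]; see [5, Section 2.4]). There is an absolute constant $C_1\ge1$ such that every random vector $V$ with a log-concave density satisfies
$$\big(\mathbb E|\langle\zeta,V\rangle|^p\big)^{1/p}\le C_1\,p\;\mathbb E|\langle\zeta,V\rangle|\qquad\text{for all vectors }\zeta\text{ and all }p\ge1.\tag{4}$$

For $\tau>0$, for $\theta\in\mathbb R^\Omega$ and for a strictly positive vector $x$, define
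$$\Lambda_\tau(\theta):=\log\int_{\mathbb R_+^\Omega}e^{H(z)/\tau-\langle\theta,z\rangle}\,dz,\qquad\Psi_\tau(x):=-\inf_\theta\big\{\langle\theta,x\rangle+\Lambda_\tau(\theta)\big\}.$$
The function $\Psi_\tau$ is convex, as a supremum of affine functions. The estimate in part (b) below is a variant of a bound of Kalai and Vempala [13].

**Lemma A.1.** *There is an absolute constant $c_0>0$ such that the following hold for all $\tau>0$ and all strictly positive $x,x'$.*

*(a) $0\le-\Psi_\tau(x)-\sum_\omega(1+\log x_\omega)\le\|x\|_1/\tau$.*

*(b) The infimum is attained at some $\theta(x)$. The random vector $Z\ge0$ with density proportional to $e^{H(z)/\tau-\langle\theta(x),z\rangle}$ satisfies $\mathbb E[Z]=x$ and $\mathbb E[H(Z)]\ge H(x)-\tau d$.*

*(c) The quantity $D_\tau(x',x):=\Psi_\tau(x')-\Psi_\tau(x)+\langle\theta(x),x'-x\rangle$ is nonnegative. If it is at most $c_0$, then every convex $g:\mathbb R^\Omega\to[0,\infty)$ with $g(0)=0$ satisfies*
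$$g\big(2(x'-x)\big)\le\tfrac12\,\mathbb E[g(Z-x)].$$

*Proof.* (a) Since $H\ge0$ on the orthant, $\Lambda_\tau(\theta)=\infty$ unless all entries of $\theta$ are positive. If they are, then
$$\langle\theta,x\rangle+\Lambda_\tau(\theta)\ge\sum_\omega(\theta_\omega x_\omega-\log\theta_\omega)\ge\sum_\omega(1+\log x_\omega).\tag{5}$$
For the upper bound, take $\theta_\omega=1/\tau+1/x_\omega$. Since $H(z)\le\|z\|_1$, we get $\Lambda_\tau(\theta)\le\sum_\omega\log x_\omega$, which gives the claim.

(b) Let $K_\theta(z):=\langle\theta,z\rangle-H(z)/\tau$, a convex and positively homogeneous function. We claim that $\Lambda_\tau(\theta)$ is finite exactly when $K_\theta>0$ on $\mathbb R_+^\Omega\setminus\{0\}$. If $K_\theta$ is positive there, it is at least a positive multiple of $\|z\|_1$, so the integral converges. If $K_\theta(z^0)\le0$ for some nonzero $z^0\ge0$, then $\{z\ge0:K_\theta(z)\le1\}$ contains a ball and all its translates by positive multiples of $z^0$, so the integral diverges. In particular, the set on which $\Lambda_\tau$ is finite is open.

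By Fatou's lemma, $\Lambda_\tau$ is lower semicontinuous. By (5), the sublevel sets of $\langle\theta,x\rangle+\Lambda_\tau(\theta)$ are compact. The infimum is therefore attained at a point $\theta=\theta(x)$ of that open set, and the first-order condition is $\mathbb E[Z]=x$.

By homogeneity, $\int e^{-tK_\theta}=t^{-d}\int e^{-K_\theta}$ for $t>0$. Differentiating at $t=1$ gives $\mathbb E[K_\theta(Z)]=d$. Together with $K_\theta(x)\ge0$, this yields
$$\mathbb E[H(Z)]=\tau\langle\theta,x\rangle-\tau d\ge H(x)-\tau d.$$

(c) Put $V:=Z-x$, which has mean zero and a log-concave density. Using $\theta(x)-\zeta$ in the definition of $\Psi_\tau(x')$, we get for every $\zeta$:
$$D_\tau(x',x)\ge\langle\zeta,x'-x\rangle-\log\mathbb E\,e^{\langle\zeta,V\rangle}.\tag{6}$$
The choice $\zeta=0$ shows nonnegativity.

Let $t:=1/(32e^2C_1^2)$ and $c_0:=t/16$. If $\mathbb E|\langle\zeta,V\rangle|=1$, then (4) and $p^p\le e^pp!$ give
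$$\mathbb E\,e^{t\langle\zeta,V\rangle}\le1+\sum_{p\ge2}(eC_1t)^p\le1+2(eC_1t)^2=1+c_0.$$
If also $D_\tau(x',x)\le c_0$, then (6) applied to $t\zeta$ gives $t\langle\zeta,x'-x\rangle\le2c_0$, that is, $\langle\zeta,x'-x\rangle\le1/8$. Write $y:=2(x'-x)$. By scaling, and since $V$ has mean zero,
$$\langle\zeta,y\rangle\le\tfrac14\,\mathbb E|\langle\zeta,V\rangle|=\tfrac12\,\mathbb E\big[\langle\zeta,V\rangle_+\big]\qquad\text{for every }\zeta.$$

Now let $\zeta$ be a subgradient of $g$ at $y$, and put $b:=\langle\zeta,y\rangle-g(y)$. Then $g\ge\langle\zeta,\cdot\rangle-b$, and $g(0)=0$ implies $b\ge0$. As $g\ge0$, it follows that $g\ge\langle\zeta,\cdot\rangle_+-b$. Hence
$$\mathbb E[g(V)]\ge2\langle\zeta,y\rangle-b=2g(y)+b\ge2g(y).\qquad∎$$

*Proof of Lemma 4.2.* We define the potential, and then construct a random vector that dominates all the agents.

**Step 1: the potential.** Let
$$\delta:=\frac\varepsilon{6d},\qquad J:=\Big\lceil\log_2\frac4\varepsilon\Big\rceil,\qquad\tau_j:=\frac{2^j\varepsilon}{2d(J+1)}\quad(0\le j\le J).$$
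Let $\Psi_\infty(x):=-\sum_\omega\log x_\omega$, and define
$$\Phi(q):=\frac{16}{c_0}\sum_{j=0}^J2^j\,\Psi_{\tau_j}(q+\delta\mathbf 1)+16\cdot2^J\,\Psi_\infty(q+\delta\mathbf 1).$$
This function is finite and convex on the open set where all entries of $q$ exceed $-\delta$.

For $q\in\Delta(\Omega)$, the sum $\sum_\omega\log(q_\omega+\delta)$ lies between $d\log\delta$ and $d\log(1/d+\delta)$. These differ by $R:=d\log(1+6/\varepsilon)$. By Lemma A.1(a), the term $\Psi_{\tau_j}(q+\delta\mathbf 1)$ varies by at most $R+2/\tau_j$. Since $2^J\le8/\varepsilon$, the function $\Phi$ varies on $\Delta(\Omega)$ by
$$O\big(2^JR+(J+1)/\tau_0\big)=O\Big(\frac d\varepsilon\log^2\frac2\varepsilon\Big).$$

**Step 2: consequences of a small gain.** Let $m\ge0$ be the smallest integer with $\Gamma\le2^m$. As $\Gamma\ge0$, we have $2^m\le1+2\Gamma$. It is therefore enough to prove
$$\mathbb E_\rho\Big[\sum_i\phi_i(\omega,s_i)\Big]\ge H(q)-\frac\varepsilon4(1+2^m).\tag{7}$$
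If $m>J$, the right side is negative, while the left side is nonnegative by Lemma 3.1. Assume from now on that $m\le J$.

Put $x:=q+\delta\mathbf 1$. For a belief $q'$, put $x':=q'+\delta\mathbf 1$ and $t_\omega:=x'_\omega/x_\omega$, and write
$$D_j(q'):=D_{\tau_j}(x',x),\qquad D_\infty(q'):=\sum_\omega(t_\omega-1-\log t_\omega).$$
All these quantities are nonnegative. Since $\mathbb E[X_i]=q$, the linear terms vanish in expectation, so
$$\frac{16}{c_0}\sum_{j=0}^J2^j\,\mathbb E[D_j(X_i)]+16\cdot2^J\,\mathbb E[D_\infty(X_i)]=\mathbb E[\Phi(X_i)]-\Phi(q)\le2^m.$$

Define the *class* of $q'$ to be the smallest $j\in\{m,\dots,J\}$ with $D_j(q')\le c_0$, or $\infty$ if there is none. Apply Markov's inequality to $D_{j-1}$ for $m<j\le J$, and to $D_J$. For every $i$ and every $m\le j\le J$, we get
$$\Pr[X_i\text{ has class }j]\le2^{m-j},\qquad\Pr[X_i\text{ has class }\infty]\le2^{m-J-4},\qquad\mathbb E[D_\infty(X_i)]\le2^{m-J-4}.\tag{8}$$

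**Step 3: the dominating vector.** Let $W:=\{\omega:q_\omega\ge\delta\}$, which is nonempty. For a vector $y$, let $y^W$ be obtained by setting its entries outside $W$ to zero. Let $Z_j$ be the random vector of Lemma A.1(b) for $\tau_j$ and $x$, and define
$$Y_j:=q^W+\tfrac12(Z_j-x)^W=\tfrac12Z_j^W+\tfrac12(q-\delta\mathbf 1)^W.$$
Let $Y_\infty$ equal the unit vector $e_\omega$ with probability $q_\omega$ for each $\omega\in W$, and $0$ with the remaining probability. All these vectors are nonnegative and have mean $q^W$.

Let $Y$ be their mixture with weights
$$w_j:=2^{m-j-1}\quad(m\le j\le J),\qquad w_\infty:=2^{m-J-1}.$$
The weights sum to $1$, and $Y$ is the same for all agents. We claim that
$$\mathbb E[h_i(X_i^W)]\ge\mathbb E[h_i(Y)]\qquad\text{for every }i.\tag{9}$$

Let $\sigma$ attain the minimum in $h_i(q^W)$, and let $g_i(y):=\langle y,\phi_i(\cdot,\sigma)\rangle-h_i(y)$. This function is nonnegative, convex and positively homogeneous, and $g_i(q^W)=0$. Since $X_i^W$ and $Y$ have the same mean, (9) is equivalent to $\mathbb E[g_i(X_i^W)]\le\mathbb E[g_i(Y)]$.

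Suppose that $q'$ has a finite class $j$. Lemma A.1(c), applied to $y\mapsto g_i(q^W+y^W/2)$, gives
$$g_i\big((q')^W\big)\le\tfrac12\,\mathbb E[g_i(Y_j)].$$
By (8), class $j$ contributes at most $w_j\,\mathbb E[g_i(Y_j)]$ to $\mathbb E[g_i(X_i^W)]$.

It remains to treat class $\infty$. For $\omega\in W$ we have $x_\omega\le2q_\omega$, so $q'_\omega/q_\omega\le2t_\omega$. Every $t>0$ satisfies $2\log t\le t$, or equivalently $t\le2+2(t-1-\log t)$. Thus $q'_\omega/q_\omega\le4+4D_\infty(q')$. By subadditivity of $g_i$,
$$g_i\big((q')^W\big)\le\sum_{\omega\in W}q'_\omega\,g_i(e_\omega)\le\big(4+4D_\infty(q')\big)\,\mathbb E[g_i(Y_\infty)].$$
By (8), class $\infty$ contributes at most $8\cdot2^{m-J-4}\,\mathbb E[g_i(Y_\infty)]=w_\infty\,\mathbb E[g_i(Y_\infty)]$. Summing over the classes proves (9).

**Step 4: comparison with the certificate.** Conditioning on $s_i$ and then using superadditivity,
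$$\mathbb E_\rho[\phi_i(\omega,s_i)]\ge\mathbb E[h_i(X_i)]\ge\mathbb E[h_i(X_i^W)]+\sum_{\omega\notin W}q_\omega h_i(e_\omega).$$
By (2), $\sum_ih_i(e_\omega)\ge0$ for every $\omega$. Summing over $i$, and applying (9) and then (2), we get
$$\mathbb E_\rho\Big[\sum_i\phi_i(\omega,s_i)\Big]\ge\sum_i\mathbb E[h_i(Y)]\ge\mathbb E[H(Y)].$$

We finally bound $\mathbb E[H(Y)]$. For $\omega\notin W$, the entry $\omega$ of $Z_j$ has mean $x_\omega<2\delta$. By Lemma A.1(b), and since $H$ is nondecreasing and $1$-Lipschitz,
$$\mathbb E[H(Z_j^W)]\ge H(q)-\tau_jd-2d\delta,\qquad H\big((q-\delta\mathbf 1)^W\big)\ge H(q)-d\delta.$$
By concavity, $\mathbb E[H(Y_j)]\ge H(q)-\tau_jd/2-\varepsilon/4$. Also, $\mathbb E[H(Y_\infty)]\ge0\ge H(q)-1$. Hence
$$\mathbb E[H(Y)]\ge H(q)-\frac\varepsilon4-\sum_{j=m}^J\frac{w_j\tau_jd}2-w_\infty\ge H(q)-\frac\varepsilon4-\frac{2^m\varepsilon}8-\frac{2^m\varepsilon}8.$$
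This is (7). ∎

## Appendix B: Proofs of Theorems 4.4 and 4.5

In each proof we fix one information structure. It is then enough to bound the loss of deterministic procedures.

*Proof of Theorem 4.4.* Let $m:=2\lfloor1/(16\varepsilon)\rfloor$. Then $1/(16\varepsilon)\le m\le1/(8\varepsilon)<d$, and $d\ge16$. Since $m$ is even, there is a simple $m$-regular graph on $\Omega$, for instance a circulant graph. The prior is uniform, and the agents are the $n=dm/2$ edges. Agent $e$ raises an alarm with probability $1/m$ when $\omega\in e$, and never otherwise.

An action is a set $E$ of edges. Its *payoff* is $|E|/m$ if every edge of $E$ contains $\omega$, and $-1$ otherwise. The utility is $(1+\text{payoff})/2$, so the loss is $(1-\text{payoff})/2$. Choosing the set of agents who raise an alarm has expected payoff $1/m$ under every information structure. Hence $L^*\le\frac12-\frac1{2m}$.

Now draw a uniform edge $e^*$, let $\omega$ be a uniform endpoint of $e^*$, and let only $e^*$ raise an alarm. This gives the required prior and marginals. Consider a deterministic procedure with at most $n/2$ queries, and let $Q$ be the set of agents it reads when it sees no alarm. Then $\Pr[e^*\in Q]\le1/2$.

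- Suppose that $e^*\in Q$. Even given $e^*$, no action has expected payoff above $1/m$. Indeed, an action containing any other edge pays $-1$ at one of the two endpoints of $e^*$, so its expected payoff is at most $0$.
- Suppose that $e^*\notin Q$. Then the procedure plays a fixed action, and each state has conditional probability at most $2/d$. A nonempty action avoids the payoff $-1$ in at most two states, whose total conditional probability is at most $4/d\le1/2$. The expected payoff is therefore at most $0$.

The overall expected payoff is at most $1/(2m)$. The loss is thus at least $L^*+\frac1{4m}\ge L^*+2\varepsilon$. It follows that a rule with $L(f)\le L^*+\varepsilon$ needs more than $n/2\ge d/(64\varepsilon)$ queries. ∎

*Proof of Theorem 4.5.* The prior is uniform. An action is a list of $d/4$ states, with utility $1$ if it contains $\omega$ and $0$ otherwise. There is one agent for each set $T\subseteq\Omega$ of size $d/4+1$, and her signal is uniform on $T\setminus\{\omega\}$.

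The set of states that no agent names contains $\omega$. It has at most $d/4$ elements, since otherwise it would contain some $T$, and agent $T$ names an element of $T$. Listing these states shows that $L^*=0$.

Now draw a uniform set $U\subseteq\Omega$ of size $d/2$ and a uniform $\omega\in U$. Independently of the others, agent $T$ names a uniform element of $T\setminus U$ if this set is nonempty, and a uniform element of $T\setminus\{\omega\}$ otherwise. Given $\omega$, her signal lies in $T\setminus\{\omega\}$, and its distribution is invariant under permutations of that set. The marginals are therefore correct.

For each $T$ we have $\Pr[T\subseteq U]\le2^{-d/4-1}$. Fix a set of at most $2^{d/4}$ agents. With probability at least $1/2$, none of them has $T\subseteq U$. Given such a $U$, their signals are independent of $\omega$, which is uniform on $U$. Any list then misses $\omega$ with probability at least $1/2$, so the loss is at least $1/4$. ∎

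## Appendix C: Proofs of Lemma 5.3 and Corollary 5.5

We need a known fact about the parity polytope [12], and we include its short proof.

**Lemma C.1.** *Let $x\in[0,1]^m$ satisfy $\sum_i\min\{x_i,1-x_i\}\ge1$, and let $c\in\{0,1\}$. Then $x$ is the mean of a distribution on the vectors of $\{0,1\}^m$ with parity $c$.*

*Proof.* Fix $w\in\mathbb R^m$, and let $y\in\{0,1\}^m$ maximize $\langle w,\cdot\rangle$. By flipping at most one coordinate of $y$, we obtain a vector of parity $c$ whose value is at least $\langle w,y\rangle-\min_i|w_i|$. On the other hand,
$$\langle w,x\rangle\le\langle w,y\rangle-\sum_i|w_i|\min\{x_i,1-x_i\}\le\langle w,y\rangle-\min_i|w_i|.$$
Thus no hyperplane strictly separates $x$ from the vectors of parity $c$. ∎

*Proof of Lemma 5.3.* Each $\theta_i$ is at most $1/2$. Form groups of agents greedily, closing a group as soon as its $\theta_i$ sum to at least $1$. Each group has a total below $3/2$, so we can form $r$ disjoint groups. Label each signal $0$ or $1$ according to its part of the partition. Let $\chi(s)\in\{0,1\}^r$ list the parities of the labels in the $r$ groups.

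For every $z$ and every $c\in\{0,1\}^r$, there is a distribution $G_{z,c}$ on $S$ that has marginals $G_i(\cdot\mid z)$ and is supported on $\{s:\chi(s)=c\}$. To construct it, draw the labels in each group by Lemma C.1, and draw the labels of the other agents independently. Then draw each $s_i$ from $G_i(\cdot\mid z)$ conditioned on its label.

Fix an injection $\iota:\Omega\to\{0,1\}^r$. For a *key* $\kappa\in\{0,1\}^r$, define $\pi^\kappa$ by drawing $(\omega,z)$ and then drawing $s$ from $G_{z,\iota(\omega)\oplus\kappa}$. Each $\pi^\kappa$ has the required marginals. Under it $\chi(s)\oplus\kappa=\iota(\omega)$, so $B(\pi^\kappa)=0$.

If $\kappa$ is uniform, then $\iota(\omega)\oplus\kappa$ is independent of $(\omega,z)$. Hence $s$ is independent of $\omega$ given $z$, and so $\mathbb E_\kappa[L(f,\pi^\kappa)]\ge B(z)$ for every rule $f$. Some key therefore satisfies $L(f,\pi^\kappa)\ge B(z)$. ∎

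*Proof of Corollary 5.5.* All balls and interiors are taken in the affine hull of $\Delta(S_0)^\Omega$. The boundary of a convex set has measure zero, so some point $P^0$ of the support lies in the interior of the convex hull of the support. With probability one, the sample visits every neighborhood of every support point infinitely often. Hence there are $n_0$ and $\gamma>0$ such that the convex hull of $P_1,\dots,P_{n_0}$ contains the ball of radius $2\gamma$ around $P^0$.

Let $P^{\mathrm{unif}}$ be the marginal that is uniform in every state. There is $t>0$ such that every marginal within distance $\gamma$ of $P^0$ equals $(1-t)P'+tP^{\mathrm{unif}}$ for some $P'$ in that ball. An agent with such a marginal can be simulated by copying a random one of the first $n_0$ agents, and replacing the signal by a uniform one with probability $t$. She is thus a follower with slack $t/|S_0|$.

Infinitely many agents after the first $n_0$ are of this kind. Declare them followers and all other agents leaders. Theorem 5.4 then applies for all large $n$, and its hypothesis does not involve $\mu$, $A$ or $u$. ∎

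## Appendix D: Analysis of Example 5.6

The best response to a single signal is to follow it, so $L^*=1/4$. The random dictator has loss $1/4$ under every information structure. For $n\ge4$, Lemma C.1 gives a structure in which the parity of the signals equals the state. The regret of the random dictator is therefore $1/4$.

Let $\nu$ be the fraction of signals equal to $1$, and let $\lambda:=\min\{\nu,1-\nu\}$. Let $f$ guess $1$ with probability $\nu-\lambda$, guess $0$ with probability $1-\nu-\lambda$, and abstain with probability $2\lambda$. In both states, its loss is that of the random dictator minus $\lambda/3$. Fix $\pi$, and let $w$ be the probability that the signals are not unanimous. Then
$$L(f,\pi)\le\frac14-\frac w{3n}.$$
If $w\ge1/16$, the regret under $\pi$ is at most $\frac14-\frac1{48n}$.

Suppose that $w<1/16$. Conditional on either state, the signals are not unanimous with probability at most $2w$. Each of the two unanimous profiles then has conditional probability at least $\frac14-2w>\frac18$ in each state. The losses of any action in the two states sum to at least $2/3$. Hence
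$$B(\pi)\ge2\cdot\frac12\cdot\frac18\cdot\frac23=\frac1{12},$$
and the regret under $\pi$ is at most $\frac14-\frac1{12}\le\frac14-\frac1{48n}$. ∎
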